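\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\wE}{\widetilde{\mathbb E}}
\newcommand{\wP}{\widetilde{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Sh}{\mathcal S}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{Super-exponential delay of polynomial backoff:\\ the sharp order via comparison with state-independent chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study polynomial backoff with exponent $\alpha>1$ for $N$ queued stations sharing a collision channel. H{\aa}stad, Leighton and Rogoff [SIAM J. Comput., 25 (1996), pp.~740--774] proved that it is stable at every total arrival rate $\lambda<1$, and left open whether its mean backlog is polynomial in $N$. We show that it is not, however small $\lambda>0$ is. For equal arrival rates, the stationary mean backlog and mean delay are
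$\exp\{\Theta(N^{1+1/\alpha^2}(\ln N)^{(\alpha-1)/\alpha^2})\}$.
The backoff counters are treated as state-dependent jump processes and compared with independent Markov chains driven by the same randomness. The lower bound rests on an estimate for an exponential functional of the counters. The upper bound rests on a multi-stage construction in which one station captures the channel.
\end{abstract}

\section{Introduction}

We consider the following model of $N$ stations sharing a slotted channel. Station $i$ holds $q_i$ packets and has a backoff counter $b_i$, called its \emph{level}. In each slot it first receives a new packet with probability $\lambda/N$, where $0<\lambda<1$. If it then has a packet, it transmits with probability
\begin{equation}\label{model}
p(b_i)=(b_i+1)^{-\alpha},\qquad \alpha>1.
\end{equation}
All these choices are independent. A station that transmits alone \emph{succeeds}: one of its packets leaves and its level returns to $0$. If several stations transmit, they \emph{collide}, and each raises its level by one. This protocol is called polynomial backoff. Our subject is the size of the backlog $Q=\sum_iq_i$ for large $N$.

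Backoff protocols have been studied since their use in Ethernet \cite{MB}; see \cite{Ch} for a survey. When every packet has its own station, polynomial backoff is unstable by Kelly and MacPhee \cite{KM}, binary exponential backoff by Aldous \cite{Al}, and every backoff protocol by Goldberg and Lapinskas \cite{GL1,GL2}. Queues change the picture. For binary exponential backoff with queues see \cite{GGMM,HLR,AGM}, and for metastability of exponential backoff see \cite{CMB}. Short delays are achieved in \cite{RU,GMPS} by more elaborate protocols, which use a bound on $N$ or a common clock.

The question treated here comes from H{\aa}stad, Leighton and Rogoff \cite{HLR}. They proved that the protocol \eqref{model} has finite mean backlog for every $N$ and every $\lambda<1$, a result extended to several servers in \cite{GM}. Thus a very simple rule, which knows nothing about $N$, uses the full capacity of the channel. However, their upper bound on the mean backlog is exponential in a polynomial of $N$, whereas their lower bounds are polynomial in $N$. They left open whether the true dependence is polynomial, and we know of no later superpolynomial lower bound. We answer the question in the negative and determine the order of the exponent. Put
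\begin{equation}\label{Gamma}
\Gamma=N^{1+1/\alpha^2}(\ln N)^{(\alpha-1)/\alpha^2}.
\end{equation}
The main result, Theorem \ref{main}, shows that the stationary law $\pi$ satisfies
\[
\e^{c\Gamma}\le \pi(Q)\le \e^{C\Gamma},\qquad \pi(Q\le \e^{c\Gamma})\le \e^{-c\Gamma}.
\]
Moreover, starting from the empty system, the backlog grows linearly until time $\e^{c\Gamma}$ (Theorem \ref{growth}).

Here is a heuristic explanation of \eqref{Gamma}. In a congested system the typical level is of order $\beta=(N/\ln N)^{1/\alpha}$, and a fraction of order $1/\beta$ of the slots is idle. The queues drain only when one station captures the channel. If the others are at level $b$, the captor leaves a fraction of order $Nb^{-\alpha}$ of the slots idle. Every idle slot gives the others a chance to succeed and return to level $0$. Doubling all their levels therefore has probability about $\exp\{-Nb\min(1/\beta,Nb^{-\alpha})\}$. The bottleneck is at $b=(N\beta)^{1/\alpha}$, where the exponent is $-\Gamma$.

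The difficulty is that the jumps of each counter depend on the whole state. In two steps of the proof we use the comparison idea of Shao and Xi \cite{SX} for diffusions with state-dependent switching. They compare the switching process with state-independent Markov chains built from the same random input, and they bound exponential functionals through the Perron--Frobenius theory of a tilted kernel. In our setting the comparison chains are counters that always collide, as in the externally jammed channel of \cite{Al,KM}. We also bound an exponential functional, by means of an explicit supersolution. For the upper bound we borrow two ideas from \cite{HLR}: the capture of the channel by a long queue, and a potential that combines queue lengths with powers of the levels. The new point there is an estimate of the capture probability with the right exponent.

Section \ref{pre} contains the comparison chains, the exponential estimate and some auxiliary facts. Section \ref{back} establishes the bounds on the backlog. The estimate of the capture probability is proved in Appendix A.

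\section{Preliminary results}\label{pre}

Throughout, $\alpha$ and $\lambda$ are fixed and $N$ is sufficiently large in terms of them. Positive constants $c,C$ depend only on $\alpha$ and $\lambda$, unless stated otherwise, and may change from line to line. For $k>0$ put
\[
\beta_k=(k/\ln N)^{1/\alpha},\qquad
\Gamma_k=k^{1+1/\alpha}\beta_k^{1/\alpha-1}=(k/N)^{1+1/\alpha^2}\,\Gamma,\qquad \beta=\beta_N .
\]
Note that $N\ln^2N=o(\Gamma)$.

Let $\xi_i(t)$ be Bernoulli variables with mean $\lambda/N$ and let $U_i(t)$ be uniform on $[0,1]$, all independent. Station $i$ transmits in slot $t\ge1$ exactly when
\[
q_i(t-1)+\xi_i(t)>0\quad\text{and}\quad U_i(t)\le p(b_i(t-1)).
\]
This defines a Markov chain $X(t)=(q_i(t),b_i(t))_{i\le N}$, which we consider on the states reachable from the empty state. Write $P$ for its kernel, $\LL f=Pf-f$, and $\mathcal F_t$ for the history up to time $t$.

Empty stations have level $0$. A nonempty station of level $0$ must have succeeded in the last slot, so there is at most one. We call it the \emph{holder}. A state is \emph{held} if there is a holder, and \emph{free} otherwise. In the absence of arrivals the stations can empty their queues one after another, starting with the holder. Hence the chain is irreducible.

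Given the state, the stations transmit independently in the next slot, with probabilities $p_i=p(b_i)$ if $q_i>0$ and $p_i=\lambda/N$ otherwise. Except for the holder, $p_i\le1/2$. The \emph{contention} of a set of stations is the sum of their $p_i$. Let $G$ be the contention of all stations other than the holder. Let $I$ be the probability that the next slot is idle, $s_i$ the probability that $i$ succeeds in it, and $S=\sum_is_i$. Then
\begin{equation}\label{basic}
\begin{aligned}
&4^{-G}\le I\le \e^{-G},\quad p_iI\le s_i\le 2p_iI,\quad S\le 1/2 &&\text{in free states},\\
&I=0,\quad 1-S\ge 1-\e^{-G}\ge G/(1+G) &&\text{in held states}.
\end{aligned}
\end{equation}
The bound $S\le1/2$ holds because an odd number of stations transmit with probability $\frac12(1-\prod_i(1-2p_i))$. Separating the cases $G\le\ln N$ and $G>\ln N$ gives
\begin{equation}\label{GI}
GI\le (I+1/N)\ln N .
\end{equation}
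We also use that a sum $\Sigma$ of independent indicators satisfies
\begin{equation}\label{two}
\p(\Sigma\le1)\le \E\, 2^{1-\Sigma}\le 2\e^{-\E\Sigma/2}.
\end{equation}

Let $a(b)=\sum_{j=1}^bj^\alpha$, the mean time a station needs to reach level $b$ if it always collides, and let $c_0=2^{-\alpha}/(\alpha+1)$.

\begin{lem}\label{age}
\begin{itemize}
\item[$(i)$] Collisions contribute at most $1$ to $\LL a(b_i)$, and successes contribute at most $-c_0Ib_i$.
\item[$(ii)$] If $J$ is a set of at least $k$ nonempty stations, then
\[
I\le \frac1N+\frac{2}{k\beta_k}\,I\sum_{i\in J}b_i .
\]
\end{itemize}
\end{lem}

\begin{proof}
A collision of station $i$ has probability at most $p(b_i)$ and adds $1/p(b_i)$. A success has probability at least $p_iI$ and removes $a(b_i)$. Since $p(b)a(b)\ge c_0b$, (i) follows.

For (ii) we may assume that the state is free, so that the average level $\bar b$ in $J$ is at least $1$. If $\bar b\ge\beta_k/2$, the claim is trivial. Otherwise Jensen's inequality gives $G\ge k(2\bar b)^{-\alpha}\ge\ln N$, whence $I\le1/N$.
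\end{proof}

We next construct the comparison chains. Let $\tau_i$ be the first slot in which station $i$ has a packet. Define $\bar b_i(0)=b_i(0)$ and
\[
\bar b_i(t)=\bar b_i(t-1)+\one\{t\ge\tau_i,\ U_i(t)\le p(\bar b_i(t-1))\}.
\]
For a fixed initial state, $\bar b_i$ depends only on the inputs of station $i$, so these processes are independent. By induction on $t$, we have $b_i(t)\le\bar b_i(t)$, with equality before the first success of $i$. Also
\begin{equation}\label{virt}
\E[a(\bar b_i(t))\mid\tau_i]\le a(b_i(0))+t .
\end{equation}

Call a state \emph{sparse} if at least $N/2$ stations are empty. The following lemma is a finite version of the argument in \cite{KM}.

\begin{lem}\label{ignite}
From any sparse state, the next $N$ slots are all collisions with probability at least $c$. Consequently $f=S\one_{\mathrm{sparse}}$ satisfies $\sum_{t=1}^NP^tf\le C$ everywhere.
\end{lem}

\begin{proof}
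Take disjoint sets $J,J'$, each of at least $N/5$ empty stations. Let $i\in J$ and $2\le t\le N$. Then $\p(\tau_i<t)\ge\lambda t/(4N)$. By \eqref{virt}, given $\tau_i$, we have $\bar b_i(t-1)+1\le Ct^{1/(\alpha+1)}$ with probability at least $1/2$. So the expected number of $i\in J$ for which $\bar b_i$ jumps in slot $t$ is at least $ct^{1/(\alpha+1)}$. By \eqref{two} there is a constant $\ell$ such that, with probability at least $1/2$, two or more of these chains jump in every slot $t\in(\ell,N]$.

Independently, with probability at least $c$, in each of the first $\ell$ slots two stations of $J'$ receive their first packet, and hence transmit. To see this, split $J'$ into $2\ell$ groups of comparable size and assign two groups to each slot. If both events occur, induction on $t$ shows that nobody succeeds, that $b_i=\bar b_i$, and that all $N$ slots are collisions.

Now apply this bound at the first sparse time, and again at the first sparse time after each success. The number of successes made from sparse states in $N$ consecutive slots is then dominated by a geometric variable with bounded mean.
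\end{proof}

We turn to the exponential estimate. Set
\[
K=\frac{1000}{c_0\lambda},\qquad B=\Big\lfloor\frac12\Big(\frac{N\beta}{2K}\Big)^{1/\alpha}\Big\rfloor,\qquad
\D=\big\{\#\{i:b_i\ge2B\}<N/4\big\},
\]
and let $\zeta$ be the first time at which $X$ is outside $\D$. On $\D$, at least $N/2$ stations other than the holder have $p_i\ge(2B)^{-\alpha}$. Hence
\begin{equation}\label{scales}
G\ge K/\beta\ \text{ on }\D,\qquad NB^{-\alpha}\le C/\beta\le1,\qquad NB/\beta\ge c\Gamma .
\end{equation}

\begin{lem}\label{expo}
There is $\eta\ge c/\beta$ with the following property. Let $J$ be a set of stations, let $v$ and $(u_i)_{i\in J}$ be integers with $0\le u_i<v$, and let
\[
F=\{\zeta\ge v,\ \text{and } b_i(t)\ge B\text{ for all } i\in J,\ u_i\le t\le v\}.
\]
Then, for every initial state,
\[
\E\Big[\one_F\exp\Big\{\eta\sum_{i\in J}\big(b_i(v)-b_i(u_i)\big)\Big\}\Big]\le \e^{N}.
\]
\end{lem}

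\begin{proof}
Let $m=\lceil(8\alpha)^{1/\alpha}\beta\rceil$ and
\[
\Psi=\frac{\one_{\mathrm{held}}}{1+G}+\frac1{m\ln N}\sum_i(m-b_i)^+,\qquad 0\le\Psi\le N .
\]
Let $\Delta$ be the increment of $\Psi$ in one slot, starting from a state of $\D$. An idle slot, a collision, or a success of the holder cannot increase $\Psi$. A success from a free state increases it by at most $(G+\frac12)^{-1}+(\ln N)^{-1}\le3$. So \eqref{basic} and \eqref{GI} give
\begin{equation}\label{plus}
\E\Delta^+\le 4I+2/N .
\end{equation}
We claim that, for a constant $c_1\in(0,1)$,
\begin{equation}\label{minus}
\E(\Delta^-\wedge1)+I\ge c_1/\beta .
\end{equation}

\noindent\textbf{Case 1: $G\ge\ln N/(2\alpha)$.} The stations of level at least $m$ have contention at most $\ln N/(8\alpha)$. By Chebyshev's inequality, with probability at least $1/2$, at least $\ln N/(8\alpha)$ stations of level below $m$ transmit. They collide, and then $\Delta^-\ge1/(8\alpha m)$.

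\noindent\textbf{Case 2: $G<\ln N/(2\alpha)$ and the state is held.} A collision removes the first term of $\Psi$. Thus $\E(\Delta^-\wedge1)\ge G/(1+G)^2\ge1/(4\beta)$, by \eqref{basic} and \eqref{scales}.

\noindent\textbf{Case 3: $G<\ln N/(2\alpha)$ and the state is free.} Here $I\ge N^{-(\ln2)/\alpha}\ge1/\beta$.

This proves \eqref{minus}. For $0\le u\le1/3$ we have $\e^{u\Delta}\le1+2u\Delta^+-\frac u2(\Delta^-\wedge1)$. Since $\beta=o(N)$, \eqref{plus} and \eqref{minus} yield
\begin{equation}\label{super}
\E\,\e^{u\Delta}\le\exp\{u(9I-c_1/(4\beta))\}.
\end{equation}

Now put $\eta=c_1/(216\beta)$ and $J_t=\{i\in J:u_i\le t\}$. Let $g_t$ be the contention of $J_t$ at time $t$, and $n_t$ the number of its stations that transmit in slot $t+1$. Write $\Psi_t$ and $I_t$ for the values of $\Psi$ and $I$ at $X(t)$. Let $\chi_t$ be the indicator that $X(t)\in\D$, that all stations of $J_t$ have level at least $B$ at time $t$, and that none of them succeeds in slot $t+1$.

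When the first two of these conditions hold, we have $g_t\le NB^{-\alpha}\le1$ and
\[
\E[\chi_t\mid\mathcal F_t]\le \e^{-g_tI_t},\qquad
\E[\e^{3\eta n_t}\mid\mathcal F_t]\le \e^{6\eta g_t},\qquad
\E[\e^{g_t(\Psi_{t+1}-\Psi_t)/9}\mid\mathcal F_t]\le \e^{g_tI_t-6\eta g_t}.
\]
The last bound is \eqref{super}. By H\"older's inequality, $\chi_t\exp\{\eta n_t+g_t(\Psi_{t+1}-\Psi_t)/27\}$ has conditional mean at most $1$. On $F$ we have $\chi_t=1$ for all $t<v$, and therefore
\[
\E\Big[\one_F\exp\Big\{\eta\sum_{t<v}n_t+\frac1{27}\sum_{t<v}g_t(\Psi_{t+1}-\Psi_t)\Big\}\Big]\le1 .
\]
On $F$, the first sum equals $\sum_{i\in J}(b_i(v)-b_i(u_i))$. Moreover, $g_t$ increases only when stations join $J_t$. With $g_{-1}=0$, its positive increments thus add up to at most $NB^{-\alpha}\le1$. Summation by parts bounds the second sum below by $-\max\Psi\ge-N$, which completes the proof.
\end{proof}

Three standard devices will be used several times.
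\begin{itemize}
\item[(\textbf{D1})] If $0\le f\le1$, then $h=\sum_{t=0}^{T-1}(1-t/T)P^tf$ satisfies $0\le h\le T$ and $\LL h=-f+T^{-1}\sum_{t=1}^TP^tf$.
\item[(\textbf{D2})] Let $A$ be a set of states. Suppose that, from every state of $A$ that can be reached by time $T$, the chain avoids $A$ during $[T_0,T]$ with probability at least $\rho$. By the strong Markov property, the expected number of visits to $A$ during $[0,T]$ is at most $T_0/\rho$.
\item[(\textbf{D3})] Suppose that in each slot up to a bounded stopping time we prescribe, depending on the past, an event of conditional probability $r_t>0$. Let $\wP$ be the law obtained by conditioning each slot in turn on its prescribed event. For an event $F$ determined by that stopping time,
$\p(F\text{ and all prescribed events occur})=\wE[\one_F\prod_tr_t]$.
\end{itemize}

The last lemma of this section shows that lowering the levels costs little on the scale $\Gamma$. Put $n=\lceil N^{1/\alpha}\rceil$ and note that $10n\le B$.

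\begin{lem}\label{reset}
Let $J$ be a set of stations, and suppose that all initial levels are at most $N^d$. There is a stopping time $\sigma\le N^3$ such that the following holds with probability at least $\e^{-C_dN\ln N}$, where $C_d$ may also depend on $d$. Only stations of $J$ succeed up to time $\sigma$, and $b_i(\sigma)\le10n$ for all $i\in J$.
\end{lem}

\begin{proof}
Call a station of $J$ \emph{pending} if its initial level exceeds $n$ and it has not yet succeeded. While a pending station exists, prescribe one of two moves.
\begin{itemize}
\item[(a)] If $G>6\ln N$, at least two stations of level below $n$ transmit. The stations of level at least $n$ have contention at most $1$. So by \eqref{two} this has probability at least $1-4N^{-3}$.
\item[(b)] If $G\le6\ln N$, choose a pending station $j$. If there is a holder, first let exactly $j$ and the holder transmit. Then let $j$ transmit alone.
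\end{itemize}
The sum $\sum_i(n-b_i)^+\le Nn$ falls by at least $2$ in move (a) and rises by at most $n$ in move (b). There are at most $N$ moves (b), hence at most $Nn$ moves (a). So the procedure ends within $N^3$ slots, and all levels stay below $N^d+N^3$. By \eqref{basic}, each move (b) has probability at least $N^{-C_d}$. Hence $\prod_tr_t\ge \e^{-C_dN\ln N}$.

Under $\wP$, a station that is not pending and has level at least $n$ transmits only in moves (a), each time with conditional probability at most $2/N$. The number of such transmissions by a given station exceeds $9n$ with probability at most $\e^{-n}$. Thus all final levels in $J$ are at most $10n$ with $\wP$-probability at least $1/2$, and (\textbf{D3}) applies.
\end{proof}

\section{The backlog of polynomial backoff}\label{back}

We first show that the chain stays in $\D$ for a very long time, and that its throughput there is too small.

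\begin{lem}\label{exit}
If all initial levels are at most $B$, then $\p(\zeta\le T)\le T\e^{-c\Gamma}$ for all integers $T\ge1$.
\end{lem}

\begin{proof}
Let $D=\lceil 8NB((N+1)B)^\alpha\rceil\le N^C$, and define
\[
F_{i,u}=\{\zeta\ge u+D,\ b_i(u)=B,\ b_i(t)\ge B\text{ for }u\le t\le u+D\}.
\]
By Lemma \ref{expo}, the part of $F_{i,u}$ on which $b_i(u+D)\ge B+NB$ has probability at most $\e^{N-\eta NB}$. On the rest of $F_{i,u}$, fewer than $NB$ slots $t\in(u,u+D]$ have $U_i(t)\le((N+1)B)^{-\alpha}$. The number of such slots is binomial with mean at least $8NB$. Hence
\[
\p(F_{i,u})\le \e^{N-\eta NB}+\e^{-NB}.
\]

Suppose that $\zeta=v\le T$ and that no $F_{i,u}$ with $u<T$ occurs. The set $J$ of stations with $b_i(v)\ge2B$ has at least $N/4$ elements. Levels rise in unit steps. So each $i\in J$ has a time $u_i\in(v-D,v)$ with $b_i(u_i)=B$ and $b_i\ge B$ on $[u_i,v]$. For given $v$ there are at most $(D+1)^N$ choices of $J$ and $(u_i)$. Lemma \ref{expo} now gives
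\[
\p(\zeta\le T)\le TN\big(\e^{N-\eta NB}+\e^{-NB}\big)+T(D+1)^N\e^{N-\eta NB/4}.
\]
The claim follows because $\eta NB\ge c\Gamma$ and $N\ln N=o(\Gamma)$.
\end{proof}

\begin{lem}\label{through}
There is a function $\Phi$ with $0\le\Phi\le N^C$ such that $S+\LL\Phi\le\lambda/4$ on $\D$.
\end{lem}

\begin{proof}
Let $\Phi_1=\one_{\mathrm{held}}\big(1+1/\max(G,K/\beta)\big)$. In a held state of $\D$, a success does not increase $\Phi_1$, and a collision reduces it to $0$. So $S+\LL\Phi_1\le0$ there, by \eqref{basic} and \eqref{scales}.

In a free state, $\Phi_1$ changes only when a success creates a holder. If the state is sparse, the new value of $G$ is at least $\lambda/3$, and so $S+\LL\Phi_1\le5S/\lambda$. In any free state, $S+\LL\Phi_1$ is at most $4I(2+\beta/K)$ if $G\le2$, and at most $3S\le6GI$ if $G>2$. By \eqref{GI}, both bounds are at most $5\beta I/K+o(1)$.

A state of $\D$ that is not sparse has at least $N/4$ nonempty stations of level below $2B$. Since $\beta_{N/4}\ge\beta/4$, Lemma \ref{age}(ii) gives in such a state
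\[
\frac{5\beta I}{K}\le o(1)+\frac{160}{KN}\,I\sum_{i:\,b_i<2B}b_i .
\]
Let $h$ be given by (\textbf{D1}) for $f=S\one_{\mathrm{sparse}}$ and $T=N$. Then $\LL h\le-f+C/N$ by Lemma \ref{ignite}. Define
\[
\Phi=\Phi_1+\frac5\lambda\,h+\frac{160}{c_0KN}\sum_ia(b_i\wedge2B).
\]
By Lemma \ref{age}(i), in each of the above cases $S+\LL\Phi\le160/(c_0K)+o(1)\le\lambda/4$.
\end{proof}

\begin{thm}\label{growth}
There are $c_2>0$ and an integer $d_0\ge8$, depending only on $\alpha$ and $\lambda$, with the following property. Uniformly over initial states whose levels are all at most $B$, and in particular from the empty state,
\[
\p\big(Q(t)\ge Q(0)+\lambda t/2\ \text{ for all } N^{d_0}\le t\le \e^{c_2\Gamma}\big)\to1\qquad(N\to\infty).
\]
\end{thm}

\begin{proof}
Since $\LL Q=\lambda-S$, Lemma \ref{through} gives $\LL(Q-\Phi)\ge3\lambda/4$ on $\D$. Thus, for $t\le\zeta$,
\[
Q(t)-Q(0)\ge 3\lambda t/4-N^C+M_t ,
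\]
where $M_t$ is a martingale with $M_0=0$ and increments bounded by $N^C$. Azuma's inequality gives $\p(M_t\le-\lambda t/8)\le\exp(-ct/N^{2C})$. The sum of these probabilities over $t\ge N^{d_0}$ tends to $0$ if $d_0$ is large. By Lemma \ref{exit}, $\p(\zeta\le \e^{c_2\Gamma})\to0$ if $c_2$ is small.
\end{proof}

In the other direction, a long queue captures the channel with probability at least $\e^{-C\Gamma}$, and this keeps the levels of the other stations high. Let $\Sh=\{\max_ib_i\le N^4\}$.

\begin{thm}\label{capture}
There is an integer $d_1$, depending only on $\alpha$ and $\lambda$, with the following property. Let $T\ge N^{d_1}$. From any state of $\Sh$ in which some queue has length at least $2T$, the chain avoids $\Sh$ during $[N^{d_1},T]$ with probability at least $\e^{-C\Gamma}$.
\end{thm}

The proof takes several steps and is given in Appendix A. Outside $\Sh$, a one-step drift inequality is available. Put $\delta=(1-\lambda)/4$ and
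\[
V_0=Q+\one_{\mathrm{held}}+\sum_i(N-b_i)^++\frac\delta N\sum_ia(b_i).
\]
Let $Y$ be the amount by which a success in the next slot lowers the last term, with $Y=0$ if there is no success.

\begin{lem}\label{drift}
In every state, $\LL V_0+\frac34\E Y\le-3\delta+2N^2\one_{\Sh}$.
\end{lem}

\begin{proof}
Write $Z=\sum_i(N-b_i)^+$. In a held state, either a packet leaves or the state becomes free. So $\LL(Q+\one_{\mathrm{held}})\le\lambda-1$, and also $\LL Z\le0$.

In a free state, $\LL(Q+\one_{\mathrm{held}})\le\lambda$. The stations of level at least $N$ have contention at most $1$, so $\LL Z\le-(G-2)^++NS$. Here $NS\le N^2I$, and $I\ge1/64$ if $G\le3$. Hence $\LL Z\le-1+2N^2I$.

By Lemma \ref{age}(i), in both cases
\[
\LL V_0+\tfrac34\E Y\le\lambda-1+\delta+I\Big(2N^2-\frac{c_0\delta}{4N}\sum_ib_i\Big).
\]
The expression in parentheses is negative outside $\Sh$.
\end{proof}

We can now state and prove the main theorem.

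\begin{thm}\label{main}
Let $\alpha>1$ and $0<\lambda<1$, and let $\Gamma$ be given by \eqref{Gamma}. There are $c,C,N_0>0$ such that, for $N\ge N_0$, the chain is positive recurrent and its stationary law satisfies
\[
\pi(Q\le \e^{c\Gamma})\le \e^{-c\Gamma},\qquad \e^{c\Gamma}\le\pi(Q)\le \e^{C\Gamma}.
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $T=\lceil \e^{C_1\Gamma}\rceil$, where $C_1$ is a large constant, and let $A$ be the finite set $\{\max_iq_i<3T,\ \max_ib_i<T^2\}$. Outside $A$,
\[
T^{-1}\sum_{t=1}^TP^t\one_{\Sh}\le\delta/(2N^2).
\]
Indeed, if some queue is at least $3T$, it stays at least $2T$ up to time $T$, and Theorem \ref{capture} and (\textbf{D2}) apply. If some level is at least $T^2$, that station transmits within $T$ slots with probability at most $1/T$.

Let $h$ be given by (\textbf{D1}) for $f=\one_{\Sh}$, and put $V=V_0+2N^2h$. By Lemma \ref{drift}, $\LL V+\frac34\E Y$ is at most $-2\delta$ outside $A$. On $A$ it is at most $2N^2$, and $V\le T^C$.

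Write the increment of $V$ as $\Delta V=W-Y$. Since $0\le Y\le V$,
\[
\Delta(V^2)\le2V\Delta V+3W^2+\tfrac32Y^2\le2V\big(\Delta V+\tfrac34Y\big)+3W^2 .
\]
We have $|W|\le3N+2N^2T+N^{-1}\sum_i(b_i+1)^\alpha\one\{i\text{ transmits}\}$. The last term has second moment at most $N^{-1}\sum_i(b_i+1)^\alpha$. As $(b+1)^\alpha=o(a(b))$, it follows that $3\E W^2\le\delta V+T^C$. Therefore
\[
\LL(V^2)\le-3\delta V+T^C\qquad\text{everywhere}.
\]
We use the Foster--Lyapunov criterion \cite[Theorems 11.3.4 and 14.3.7]{MT} in the following form. Suppose that an irreducible countable chain satisfies $\LL F\le-f+\kappa$, where $F,f\ge0$ are finite, $f$ has finite sublevel sets, and $\kappa$ is a constant. Then the chain is positive recurrent and $\pi(f)\le\kappa$. This gives $\pi(Q)\le\pi(V)\le \e^{C\Gamma}$.

\emph{Lower bound.} Now let $T=\lfloor \e^{c_2\Gamma}\rfloor$ and $M=\e^{c_2\Gamma/4}$, and start from a state with $V_0\le M$. By Lemma \ref{drift}, the hitting time of $\Sh$ has mean at most $M/(3\delta)$. So it is at most $M/\delta$ with probability at least $1/2$. At that time apply Lemma \ref{reset} to the set of all stations, and then apply Theorem \ref{growth}. With probability at least $\e^{-CN\ln N}$, we obtain $V_0\ge Q>M$ throughout $[CM,T]$. By (\textbf{D2}), applied to the stationary chain,
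\[
\pi(V_0\le M)\le CM\e^{CN\ln N}/T\le \e^{-c_2\Gamma/2}.
\]

Put $\gamma=1/(4\alpha+4)$. If $Q\le M^\gamma$ and $V_0>M$, then some station has level at least $b=\lceil M^{2\gamma}\rceil$. It has not succeeded in the last $b$ slots, so it still holds every packet it received in them. Hence
\[
\pi(Q\le M^\gamma,\ V_0>M)\le N\,\p\big(\mathrm{Bin}(b,\lambda/N)\le M^\gamma\big)\le N\e^{-M^\gamma}.
\]
The two estimates give the first assertion. The lower bound on $\pi(Q)$ follows after decreasing $c$.
\end{proof}

\begin{rem}
By Little's law, the stationary mean delay of a packet is $\pi(Q)/\lambda=\e^{\Theta(\Gamma)}$. For quadratic backoff this is $\exp\{\Theta(N^{5/4}(\ln N)^{1/4})\}$. The mean return time to the empty state is $1/\pi(Q=0)\ge \e^{c\Gamma}$. The lower bound for equal rates already excludes a polynomial bound valid for all rate vectors of total rate $\lambda$. The matching upper bound is proved here for equal rates only. We have not tried to estimate $N_0$ or to identify the constant in the exponent.
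\end{rem}

\section*{Appendix A: Proof of Theorem \ref{capture}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The plan is to let some stations congest the channel while the others climb, and then to halve the congesting group repeatedly. Define $k_*$ by
\[
k_*^{1+1/\alpha}=N^{1+1/(2\alpha^2)},
\]
so that $N^{\alpha/(\alpha+1)}\le k_*=o(N)$. Let $C_\alpha=\sum_{j\ge1}2^{-j/\alpha}$.

\medskip\noindent\textbf{Step 1: Raising the levels of one group.}
Let $k\ge k_*$. Suppose that all levels are at most $N^d$, and that the stations are partitioned into sets $J$, $R$ and $O$ such that:
\begin{itemize}
\item $|J|=k$, and every queue in $J$ has length at least $N^5$;
\item $2\le|R|\le16k$;
\item the stations of $O$ have positive levels, and their contention is at most $C_\alpha/\beta_k$.
\end{itemize}
We claim that, with probability at least
\begin{equation}\label{stage}
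\exp\{-C\Gamma_k-C\Gamma/\ln N\},
\end{equation}
the following holds at a stopping time smaller than $N^5$. No station outside $J$ has succeeded, the stations of $R$ have positive levels, and their contention is at most $1/\beta_k$. In this step constants may also depend on $d$.

First let all stations of $R$ transmit in one slot, and then apply Lemma \ref{reset} to $J$. This has probability at least $\e^{-CN\ln N}$. Restart the clock. All levels outside $J$ are now positive, and $A_t=\sum_{i\in J}a(b_i(t))$ satisfies $A_0\le CkN^{1+1/\alpha}$. Put
\[
H=\lceil(128k\beta_k)^{1/\alpha}\rceil,\qquad L=\lceil128kH\beta_k\rceil .
\]
Then $L\asymp(k\beta_k)^{1+1/\alpha}$. Since $k\ge k_*$,
\begin{equation}\label{sizes}
L\le N^4,\qquad \frac{L}{\beta_k^2}\le C\Gamma_k,\qquad N^{1+1/\alpha}\ln N=o(L),\qquad
\frac{N^{1+1/\alpha}\ln N}{\beta_k}\le N^{1+\frac1{\alpha(\alpha+1)}}\ln^2N\le\frac{\Gamma}{\ln N}.
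\end{equation}

For the next $L$ slots, prescribe that no station outside $J$ succeeds. The forbidden event has conditional probability $\rho_t=\sum_{i\notin J}s_i\le1/2$. Under $\wP$, the probability of each allowed outcome is thus multiplied by a factor in $[1,2]$. In the sums over $t$ below, $0\le t<L$. We estimate $\Lambda=\wE\sum_t\rho_t$.

Let $g_t$ be the contention of $R\cup O$, let $g^R_t$ be that of $R$, and put $\hat g_t=g_t\wedge\ln N$. All three are nonincreasing. As in \eqref{GI}, $\rho_t\le2g_tI_t\le2\hat g_t(I_t+1/N)$. The stations of $J$ stay nonempty, so Lemma \ref{age}(ii) gives
\[
\rho_t\le\frac{4\hat g_t}{N}+\frac4{k\beta_k}\,\hat g_tI_t\sum_{i\in J}b_i(t).
\]
On the other hand, Lemma \ref{age}(i) gives
\[
\wE[\hat g_{t+1}A_{t+1}\mid\mathcal F_t]\le\hat g_t\Big(A_t+2k-c_0I_t\sum_{i\in J}b_i(t)\Big).
\]
Summing over $t$ and combining the two inequalities, we get
\begin{equation}\label{cost}
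\Lambda\le\frac C{\beta_k}\Big(\wE\sum_tg_t+N^{1+1/\alpha}\ln N\Big).
\end{equation}

The stations of $R$ with level at least $H$ have contention at most $16kH^{-\alpha}\le1/(8\beta_k)$. At levels below $H$, the stations of $R$ make at most $16kH\le L/(8\beta_k)$ colliding transmissions altogether. Under $\wP$, station $i$ collides with conditional probability at least $p_i-s_i$. Hence
\begin{equation}\label{prog}
\wE\sum_tg^R_t\le\frac{L}{4\beta_k}+\Lambda .
\end{equation}
Insert this and $g_t\le g_t^R+C_\alpha/\beta_k$ into \eqref{cost}. Since $\beta_k\to\infty$, the term containing $\Lambda$ on the right can be absorbed, and
\[
\Lambda\le CL/\beta_k^2+CN^{1+1/\alpha}(\ln N)/\beta_k .
\]
By \eqref{sizes}, we have both $\Lambda\le C\Gamma_k+C\Gamma/\ln N$ and $\Lambda\le L/(4\beta_k)$. Then \eqref{prog} and monotonicity give $\wE g^R_L\le1/(2\beta_k)$. By Markov's inequality, the event
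\[
\Big\{g^R_L\le1/\beta_k,\ \sum_t\rho_t\le4\Lambda\Big\}
\]
has $\wP$-probability at least $1/4$. On this event $\prod_t(1-\rho_t)\ge \e^{-8\Lambda}$. Now (\textbf{D3}) proves \eqref{stage}.

\medskip\noindent\textbf{Step 2: Filling the queues.}
Start in $\Sh$ with, say, $q_1\ge2T$. The exponent $d_1\ge6$ is chosen at the end, so that Steps 2 and 3 together last at most $N^{d_1}/2$ slots. During them $q_1>T\ge N^6$.

Apply Lemma \ref{reset} to the set of all stations, and then run the chain for $t_1=N^{d_0}$ slots. By Theorem \ref{growth} and the Chernoff bound, with probability at least $1/2$ the backlog grows in this period by at least $\lambda t_1/2$, while no station receives more than $2\lambda t_1/N$ packets. In that case at least $N/8$ queues have grown by at least $\lambda t_1/(4N)\ge N^6$. This step succeeds with probability at least $\e^{-CN\ln N}$.

\medskip\noindent\textbf{Step 3: Halving the congesting group.}
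Let $k_1$ be the power of two in $(N/16,N/8]$, put $k_r=2^{1-r}k_1$, and let $\ell$ be the last index with $k_\ell\ge k_*$. Let $J_0$ be the set of all stations. Choose sets $J_1\supset\dots\supset J_\ell\ni1$ of stations with queues at least $N^6$, with $|J_r|=k_r$. Put $R_r=J_{r-1}\setminus J_r$.

For $r=1,\dots,\ell$, apply Step 1 with $J=J_r$, $R=R_r$ and $O=\bigcup_{s<r}R_s$. Its hypotheses hold with $d=d_0+1$. Indeed, these stages last at most $N^5\log_2N$ slots in total, and the contention of $O$ is at most $\sum_{s<r}1/\beta_{k_s}\le C_\alpha/\beta_{k_r}$. The numbers $\Gamma_{k_r}$ decrease geometrically. So all stages succeed with probability at least $\e^{-C\Gamma}$.

Next let all stations of $J_\ell$ transmit in $\lceil k_\ell^{1/\alpha}\rceil$ consecutive slots. As $k_\ell<2k_*$, this has probability at least $\exp\{-Ck_*^{1+1/\alpha}\ln N\}\ge \e^{-\Gamma}$. Afterwards the set $R_{\ell+1}=J_\ell\setminus\{1\}$ has contention at most $1$. Finally let station $1$ transmit alone, which has probability at least $N^{-C}2^{-N}$. It is now the holder, and all other stations have positive levels.

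\medskip\noindent\textbf{Step 4: Keeping the channel.}
For the next $T$ slots prescribe nothing in held states, and in free states prescribe that all stations other than $1$ are silent. Station $1$ does not run out of packets in this period. Under $\wP$ its level is $0$ or $1$, and no other station succeeds. Each collision is followed by a geometric number of slots that start from a free state, with mean $2^\alpha$. Observed only in the slots that start from a held state, the other levels evolve as the independent comparison chains $\bar b_i$ of Section \ref{pre}.

Put $\bar g(s)=\sum_{i\ne1}p(\bar b_i(s))$. At step $s$ of these chains, a collision has probability at most $\bar g(s)$. Each prescribed silence that follows it has probability at least $4^{-\bar g(s)}$. Hence
\begin{equation}\label{keep}
\wE\Big[-\ln\prod_tr_t\Big]\le2^{\alpha+1}\sum_{s\ge0}\E\,\bar g(s)^2 .
\end{equation}
The chain $\bar b_i$ spends a mean time $1/p(b)$ at each level $b\ge\bar b_i(0)$. Since $\alpha>1$,
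\[
\sum_{s\ge0}\E\,p(\bar b_i(s))^2=\sum_{b\ge\bar b_i(0)}p(b)\le C\,p(\bar b_i(0))^{1-1/\alpha}.
\]
For a set $R$ of initial contention $g$, the Cauchy--Schwarz and Jensen inequalities therefore give
\[
\sum_{s\ge0}\E\Big(\sum_{i\in R}p(\bar b_i(s))\Big)^2\le C|R|^{1+1/\alpha}g^{1-1/\alpha}.
\]
This is at most $C\Gamma_{k_r}$ for $R=R_r$ with $r\le\ell$, and at most $Ck_*^{1+1/\alpha}\le\Gamma$ for $R=R_{\ell+1}$. By Minkowski's inequality, the right side of \eqref{keep} is at most
\[
C\Big(\Gamma^{1/2}+\sum_{r\le\ell}\Gamma_{k_r}^{1/2}\Big)^2\le C\Gamma .
\]
So $\prod_tr_t\ge \e^{-C\Gamma}$ with $\wP$-probability at least $3/4$.

A comparison chain passes level $N^4$ after at most $a(N^4+1)\le N^C$ steps on average. Each of its steps accounts for at most $1+2^\alpha$ slots on average. If $d_1$ is large enough, then with $\wP$-probability at least $3/4$ station $2$ passes level $N^4$ within $N^{d_1}/2$ slots. It stays above that level for the rest of the period.

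By (\textbf{D3}) and the strong Markov property, Steps 2--4 all succeed with probability at least $\e^{-C\Gamma}$. On that event the chain avoids $\Sh$ during $[N^{d_1},T]$. \qed

\end{document}
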